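\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Spin-orbit and exchange interaction in tilted magnetic fields:
beat nodes of magnetooscillations in semimagnetic surface quantum wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The beat nodes of magnetooscillations are studied for a two-dimensional subband
with Rashba and exchange splitting, at arbitrary tilt of the magnetic field and
with no expansion in either splitting. It is shown that in the quasiclassical
limit the spin precession at a node separates into independent positive- and
negative-frequency parts. The nodes are therefore given by the eigenvalues of a
semi-infinite symmetric tridiagonal matrix. From this we prove that nodes never
merge in a sweep at fixed in-plane splitting. We also prove that the in-plane
splitting moves every node to lower Landau level numbers whenever it differs
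from the spin-orbit splitting by more than half the cyclotron energy. The end
point of each node is found, as well as a range in which the motion is
reversed. The spin-orbit, tilt and temperature shifts obey a linear relation
which is exact at finite Landau level numbers. When the spin-orbit splitting
dominates, the temperature shift of nodes, first obtained for HgMnTe inversion
layers by modeling in a perpendicular field, is proved to be monotonic at any
tilt. The quantum correction to the beat envelope is bounded explicitly.
\end{abstract}

\medskip
{\bf PACS numbers:} 73.20.-r, 71.70.Ej, 71.70.Di, 75.50.Pp

\section{Introduction}

Two mechanisms split the spin levels of the two-dimensional (2D) electron gas
at the surface of a narrow-gap semimagnetic semiconductor. The spin-orbit (SO)
splitting is set by the gate voltage, and the exchange splitting by the
magnetic field and temperature. When the spin components are not resolved, both
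are seen only through the beats of magnetooscillations. Radantsev, Yafyasov,
Bogevolnov and Ivankiv \cite{Rad} found that in inversion layers on gapless
HgMnTe the exchange interaction shows up as a temperature shift of the beat
nodes. They reproduced this shift by computer modeling for a perpendicular
field. They also saw the nodes move on tilting the field, but gave no theory of
this effect, pointing out that the problem is hard even for a parabolic band
with a Rashba term.

In a perpendicular field the Landau levels (LL's) of the Rashba model
\cite{BR} and the node positions \cite{Das} are known in closed form, and such
an analysis was applied to HgMnTe quantum wells in Ref.\,\cite{Gui}. An
approximate analytic theory including the Dresselhaus term is also available
\cite{Candido}. An in-plane field couples all the LL's \cite{BMR}. The spectrum
can then be written through the zeros of a transcendental function \cite{Xie},
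but in practice the beats are obtained by numerical diagonalization
\cite{Herzog,Gram}. In this way a shift of the first nodes to higher
perpendicular fields was found in Ref.\,\cite{Herzog}.

At large LL numbers the problem reduces to spin precession along the cyclotron
orbit \cite{KW,Li}. Wang \emph{et al.} \cite{Wang} applied this reduction to
the Rashba gas in tilted fields and classified the level crossings. Malla and
Raikh \cite{Malla} treated the vicinity of magnetic breakdown. The same
precession equation describes a Rice--Mele chain in a static field, where the
analogues of the nodes were recently located by a series and by numerical
integration \cite{Gao}. As far as we know, none of these works establishes
whether the nodes survive at finite tilt, which way they move in general, or
where they end.

In this paper these questions are answered for one subband with Rashba
coupling. The main new step is the reduction of the node condition to a
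semi-infinite eigenvalue problem, together with formulas which fix the signs of
the node shifts. The decoupling we use is of the kind known from Ince's
coexistence problem \cite{MW} and from the level crossings of the Rabi model
\cite{KRW}. The model and the experimental facts are given in Sec.\,2. In
Sec.\,3 we derive the beat envelope, the relation between the shifts, the
eigenvalue problem and the signs. In Sec.\,4 the results are stated and compared
with Ref.\,\cite{Rad}, and the limits of the treatment are discussed.

\section{Model and experimental background}

Three observations of Ref.\,\cite{Rad} concern us. Away from the nodes, the
oscillation maxima do not move with temperature. On heating, the nodes move to
lower fields. On tilting at fixed $B_\perp=B\cos\Theta$, they move to lower LL
numbers. Neither shift of the nodes is seen in non-magnetic HgCdTe.

We describe a subband by the Hamiltonian
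\begin{equation}
\hat H=\frac{\hbar^2\hat k^2}{2m^*}
+\alpha_R(\sigma_x\hat k_y-\sigma_y\hat k_x)
+\tfrac12(Z_\perp\sigma_z+Z_\parallel\sigma_x),
\label{H}
\end{equation}
where $Z_\perp$ and $Z_\parallel$ contain the band Zeeman term and the
mean-field exchange term. The orbital effect of the in-plane field is
neglected.

All calculations are made at a fixed energy $E$, so the coefficients in
(\ref{H}) may depend on $E$. This covers quasirelativistic subbands. For
example, take two spin-degenerate bands at $\pm m_0s_b^2$, coupled by
$s_b\hbar\,\boldsymbol\sigma\cdot\hat{\bf k}+i\delta\sigma_z$, with exchange
acting in the upper band. Eliminating the lower band gives (\ref{H}) exactly,
with $m^*=(E+m_0s_b^2)/2s_b^2$, $|\alpha_R|=2s_b\hbar|\delta|/(E+m_0s_b^2)$, an
energy shift and an orbital contribution to $Z_\perp$.

We measure energies in units of $\hbar\omega_c=\hbar^2/m^*\lambda^2$, where
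$\lambda$ is the magnetic length for $B_\perp$. With a suitable phase of the
ladder operator $c$ and $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$,
\begin{equation}
\hat H/\hbar\omega_c=c^\dagger c+\tfrac12+\tfrac12(z\sigma_z+b\sigma_x)
+g(c\sigma_++c^\dagger\sigma_-).
\label{H2}
\end{equation}
Here $z=Z_\perp/\hbar\omega_c$, $b=|Z_\parallel|/\hbar\omega_c$,
$g=\sqrt2k_R\lambda$ and $k_R=m^*|\alpha_R|/\hbar^2$. Without exchange,
$z=g^*m^*/2m_e$, where $g^*$ is the Land\'e factor. We put
$\varepsilon=E/\hbar\omega_c$, assume $2\varepsilon>\sqrt{b^2+z^2}$, and define
\begin{equation}
F=\varepsilon+\frac{g^2}{2},\qquad {\cal E}=\varepsilon+\frac{g^2}{4},\qquad
a=2g\sqrt{\cal E},\qquad \eta=\frac{g^2}{4{\cal E}} .
\label{par}
\end{equation}
In terms of the zero-field occupancies $N^\pm$ of the two branches of
(\ref{H}),
\[
F=\pi\lambda^2(N^-+N^+),\qquad a=2\pi\lambda^2(N^--N^+),\qquad
\eta\approx\frac14\left(\frac{N^--N^+}{N^-+N^+}\right)^2 .
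\]
Thus $a\propto1/B_\perp$ is the SO splitting in units of $\hbar\omega_c$. The
parameter $\eta$ does not depend on the field and is about $0.01$ for a
relative splitting of 20\%.

\section{Theoretical Consideration}

\subsection{Landau levels and beat envelope}

We first derive the precession equation together with its quantum correction.
Quantization through the monodromy in the Bargmann representation is a known
idea \cite{Cunha}; the short argument is included for completeness. With
$c^\dagger=w$ and $c=d/dw$, the eigenvalue equation reads
\begin{equation}
(w+\Lambda)\frac{d\psi}{dw}=(X-\Lambda^\dagger w)\psi,\qquad
\Lambda=g\sigma_+,\quad X=\varepsilon-\tfrac12-\tfrac12(z\sigma_z+b\sigma_x).
\label{Barg}
\end{equation}
Its only finite singular point is $w=0$. An eigenfunction is entire, and hence
single-valued.

Conversely, let $\psi=\sum_l\psi_lw^l$ be a single-valued solution, and put
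$\psi_{-1-j}=\sqrt{j!}\,\xi_j$ for $j\ge0$. Then (\ref{Barg}) gives
\[
(1+j+X)\xi_j=\sqrt{j+1}\,\Lambda^\dagger\xi_{j+1}-\sqrt j\,\Lambda\xi_{j-1}.
\]
Multiply by $\xi_j^\dagger$ and sum over $j$. The right-hand side is purely
imaginary and $1+X>0$, so all $\xi_j=0$ and $\psi$ is entire. It is of
exponential type, because the coefficients of (\ref{Barg}), solved for
$d\psi/dw$, are bounded at infinity. It is therefore normalizable. The LL's are
thus exactly the energies at which (\ref{Barg}) has a single-valued solution.

The substitution $\psi=w^{F-1/2}e^{-gb/4w}\,(1-g\sigma_+/2w)\chi$ gives
\begin{equation}
w\frac{d\chi}{dw}=-L\chi,\qquad
L=\begin{pmatrix} z/2 & b/2+g{\cal E}/w+g^2b/8w^2\\ b/2+gw & -z/2\end{pmatrix}.
\label{L}
\end{equation}
On the circle $w=\sqrt{\cal E}\,e^{i\phi}$ this becomes
\begin{equation}
i\frac{d\chi}{d\phi}=\tfrac12\left({\bf h}\cdot\boldsymbol\sigma
+\eta b\,e^{-2i\phi}\sigma_+\right)\chi,\qquad
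{\bf h}=(b+a\cos\phi,\ a\sin\phi,\ z).
\label{prec}
\end{equation}
Let $U(\phi)$ be the propagator of (\ref{prec}), and put
\[
R(a,b,z,\eta)=\tfrac12{\rm tr}\,U(2\pi)=\cos2\pi\mu .
\]
We have $\det U=1$. Also $\overline{\chi(-\phi)}$ is a solution whenever
$\chi(\phi)$ is, so $R$ is real. A single-valued $\psi$ exists if and only if
one of the numbers
\begin{equation}
n_\pm=F-\tfrac12\pm\mu
\label{npm}
\end{equation}
is an integer.

We call $R=0$ a \emph{node}. At a node the two ladders (\ref{npm}) are in
antiphase. In the usual approximation, which neglects the change of $\mu$ over
the thermal and collision widths, Poisson summation gives the capacitance
\begin{equation}
\frac{C(B)}{C(0)}\approx1+2\sum_{j\ge1}(-1)^jA_j\cos(2\pi j\mu)\cos(2\pi jF),
\label{cap}
\end{equation}
where $A_j$ is the product of the thermal and Dingle factors
\cite{Rad,Candido}. So $R$ is the envelope of the first harmonic. The fast
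phase $F$ does not contain $Z_\perp$ or $Z_\parallel$, in agreement with the
first observation of Sec.\,2.

At $\eta=0$, Eq.\,(\ref{prec}) is the quasiclassical equation of
Refs.\,\cite{KW,Li,Wang}. We denote its envelope by $R_0(a,b,z)$. Its
propagator is unitary and the extra term in (\ref{prec}) has norm $\eta b/2$.
The Dyson series therefore gives
\begin{equation}
|R-R_0|\le e^{\pi\eta b}-1 .
\label{err}
\end{equation}
At $b=0$ one has $R=R_0=-\cos\pi\sqrt{a^2+(1-z)^2}$, with the known nodes
\cite{Das}
\begin{equation}
a^2+(1-z)^2=\nu^2,\qquad \nu=\tfrac12,\tfrac32,\dots
\label{perp}
\end{equation}
We label the nodes by $\nu$.

\subsection{Relation between the shifts}

Let the parameters change with an auxiliary variable $t$, at fixed $F$,
according to
\begin{equation}
\dot g=(1-z)g,\qquad \dot b=zb,\qquad \dot z=4g^2\varepsilon-b^2 .
\label{flow}
\end{equation}
Introduce the matrix $Q=y_+\sigma_++y_-\sigma_-$ with
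\[
y_-=\frac b2-gw,\qquad
y_+=-\frac b2+\frac{g({\cal E}-g^2/2)}{w}+\frac{g^2b}{8w^2}.
\]
Since ${\cal E}=F-g^2/4$, we have
$d(g{\cal E})/dt=(1-z)g({\cal E}-g^2/2)$. Substitution then gives
\begin{gather*}
\dot L_{21}=zy_--w\,\partial_wy_-,\qquad
\dot L_{12}=-zy_+-w\,\partial_wy_+,\\
\dot z/2=2g^2\varepsilon-b^2/2=y_+L_{21}-y_-L_{12}.
\end{gather*}
Together these say $\dot L=[Q,L]-w\,\partial_wQ$, which is the condition for
(\ref{L}) to be compatible with $\dot\chi=Q\chi$. As $Q$ is single-valued, the
monodromy changes only by conjugation, and $R$ is constant along (\ref{flow}).
Using $a^2=4g^2F-g^4$ and $\eta=g^4/a^2$, we obtain the exact identity
\begin{equation}
(1-z)\left[(1-\eta)a\,\partial_a+2\eta(1+\eta)\,\partial_\eta\right]R
+zb\,\partial_bR+\left[(1-\eta)a^2-b^2\right]\partial_zR=0 .
\label{exact}
\end{equation}
The function $R$ is entire in its four arguments, so at $\eta=0$
\begin{equation}
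(1-z)a\,\partial_aR_0+zb\,\partial_bR_0+(a^2-b^2)\,\partial_zR_0=0 .
\label{rel}
\end{equation}
In this limit (\ref{flow}) is a Toda flow. The variable $u=\ln(a/b)$ obeys
$\ddot u=-4ab\sinh u$ with $ab\propto e^t$, which is a Painlev\'e III equation.
Such isomonodromic deformations have been used for the Mathieu equation
\cite{BGG}, the Josephson junction \cite{Glutsyuk} and the Rabi model
\cite{Cunha}.

\subsection{Beat nodes as eigenvalues}

In this subsection and the next we take $\eta=0$, $a,b>0$ and
$\zeta\equiv z-\tfrac12\ne0$. The spin vector obeys
\begin{equation}
{\bf s}'={\bf h}\times{\bf s},
\label{Bloch}
\end{equation}
where the prime denotes $d/d\phi$. Over one orbit it is rotated by the angle
$\pm4\pi\mu$. Hence $R_0=0$ if and only if (\ref{Bloch}) has a nonzero
antiperiodic solution, ${\bf s}(\phi+2\pi)=-{\bf s}(\phi)$.

We allow complex solutions and expand
\begin{gather*}
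s_z=\sum_nf_ne^{in\phi},\\
s_x+is_y=-\sum_mp_me^{i(m+1/2)\phi},\qquad
s_x-is_y=\sum_mq_me^{i(m-1/2)\phi},
\end{gather*}
with half-integer $n$ and integer $m$. The solutions are analytic, so all the
sums below converge absolutely. Equation (\ref{Bloch}) becomes
\begin{align}
(m-\zeta)p_m&=af_{m-1/2}+bf_{m+1/2},\label{e1}\\
(m+\zeta)q_m&=bf_{m-1/2}+af_{m+1/2},\label{e2}\\
2nf_n&=(ap+bq)_{n+1/2}+(bp+aq)_{n-1/2}.\label{e3}
\end{align}

Positive and negative $n$ can be connected only through $p_0$ and $q_0$. These
enter (\ref{e3}) as $ap_0+bq_0$ at $n=-\tfrac12$ and as $bp_0+aq_0$ at
$n=\tfrac12$. But (\ref{e1}) and (\ref{e2}) give
\begin{equation}
ap_0+bq_0=-\frac{a^2-b^2}{\zeta}f_{-1/2},\qquad
bp_0+aq_0=\frac{a^2-b^2}{\zeta}f_{1/2}.
\label{dec}
\end{equation}
The two halves are therefore independent, and complex conjugation of ${\bf s}$
interchanges them. So at every node there is a nonzero \emph{one-sided}
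solution:
\begin{equation}
f_n=0\ \ (n<0),\quad p_m=q_m=0\ \ (m<0),\quad
p_0=-\frac{bf_{1/2}}{\zeta},\quad q_0=\frac{af_{1/2}}{\zeta}.
\label{one}
\end{equation}
Its coefficients can be taken real.

This solution has $f_{1/2}\ne0$. Indeed, suppose that $f_n=0$ and
$(bp+aq)_{n-1/2}=0$ for some $n>0$, and put $m=n+\tfrac12$. Then (\ref{e3})
gives $ap_m+bq_m=0$, while (\ref{e1}) and (\ref{e2}) give
$a(m-\zeta)p_m=b(m+\zeta)q_m$. Hence $p_m=q_m=f_{n+1}=0$. By (\ref{dec}) and
induction, $f_{1/2}=0$ would make the whole solution vanish.

If $z$ is not a half-integer, $p_m$ and $q_m$ can be eliminated. For
$x_n=\sqrt n\,f_n$, $n=\tfrac12,\tfrac32,\dots$, we get $Kx=x$, where $K$ is
the symmetric tridiagonal matrix
\begin{equation}
K_{nn}=\frac{a^2}{n^2-(1-z)^2}+\frac{b^2}{n^2-z^2},\qquad
K_{n,n+1}=\frac{ab\,(n+\frac12)}{[(n+\frac12)^2-\zeta^2]\sqrt{n(n+1)}} .
\label{K}
\end{equation}
Conversely, a square-summable solution of $Kx=x$ defines an antiperiodic
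solution of (\ref{Bloch}). Thus \emph{the nodes are exactly the points at which
$K$ has the eigenvalue 1}.

The entries of $K$ decay as $n^{-2}$, so $K$ is compact. Its eigenvalues are
simple, because $K_{n,n+1}\ne0$. Infinitely many of them are positive, because
the quadratic form of $K$ is positive on vectors supported on every second site
with large $n$.

\subsection{Signs of the shifts}

At a node $U(2\pi)=-i\,{\bf e}(0)\cdot\boldsymbol\sigma$, where ${\bf e}(\phi)$
is a periodic unit solution of (\ref{Bloch}). It is unique up to sign. The
first-order variation of $U$ gives
\[
\delta R_0=-\pi\langle{\bf e}\cdot\delta{\bf h}\rangle ,
\]
where the brackets denote the average over $\phi$. The one-sided solution
${\bf s}$ and its conjugate are linearly independent. Hence
${\bf P}=i\,{\bf s}\times\bar{\bf s}$ is a real, nonzero, periodic solution of
(\ref{Bloch}), and so a constant multiple of ${\bf e}$.

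Inserting the Fourier series, we find
$\langle P_x\cos\phi+P_y\sin\phi\rangle=-{\cal A}$,
$\langle P_x\rangle=-{\cal B}$ and $\langle P_z\rangle=-{\cal Z}$, where
\begin{gather*}
{\cal A}=\sum_m(p_mf_{m-1/2}+q_mf_{m+1/2}),\qquad
{\cal B}=\sum_m(p_mf_{m+1/2}+q_mf_{m-1/2}),\\
{\cal Z}=\tfrac12\sum_m(p_m^2-q_m^2).
\end{gather*}
Therefore, at a node,
\begin{equation}
dR_0=\kappa\,({\cal A}\,da+{\cal B}\,db+{\cal Z}\,dz),\qquad\kappa\ne0 .
\label{grad}
\end{equation}
Multiplying (\ref{e3}) by $f_n$ and summing gives the first inequality,
\begin{equation}
a{\cal A}+b{\cal B}=2\sum_{n>0}nf_n^2>0 .
\label{rad}
\end{equation}

To find the sign of ${\cal B}$, consider
$W=({\bf h}-\hat{\bf z})\cdot{\bf s}$, where $\hat{\bf z}$ is the unit normal.
By (\ref{Bloch}),
\[
W'=({\bf h}'-\hat{\bf z}\times{\bf h})\cdot{\bf s}=-bs_y .
\]
Now $s_y=\frac i2\sum_nY_ne^{in\phi}$ with $Y_n=p_{n-1/2}+q_{n+1/2}$. So the
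Fourier coefficients of $W$ are $-bY_n/2n$. Further,
\[
\bar Ws_y-W\bar s_y
=i\,({\bf h}-\hat{\bf z})\cdot(\hat{\bf y}\times{\bf P})=i\,(P_x-P_y').
\]
Averaging this over $\phi$ gives
\begin{equation}
{\cal B}=b\sum_n\frac{Y_n^2}{2n}.
\label{B}
\end{equation}
By (\ref{one}), the only negative term in this sum is the one with
$n=-\tfrac12$, and $Y_{-1/2}=af_{1/2}/\zeta$.

We compare it with the term $n=\tfrac12$. Equations (\ref{e1})--(\ref{dec})
give
\[
ap_1+bq_1=\Big(1-\frac{a^2-b^2}{\zeta}\Big)f_{1/2},\qquad
a(1-\zeta)p_1-b(1+\zeta)q_1=(a^2-b^2)f_{1/2}.
\]
Hence $2bq_1=[1-\zeta-(a^2-b^2)/\zeta]f_{1/2}$, and
\[
Y_{1/2}=p_0+q_1=-\frac{a^2+b^2+\zeta^2-\zeta}{2b\zeta}\,f_{1/2}.
\]
Keeping only these two terms in (\ref{B}), we obtain
\[
{\cal B}\ge\frac{f_{1/2}^2}{4b\zeta^2}
\left[(a-b)^2+\zeta^2-\zeta\right]\left[(a+b)^2+\zeta^2-\zeta\right].
\]
Equations (\ref{e1})--(\ref{e3}) are unchanged by the replacement
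$a\leftrightarrow b$, $p\leftrightarrow q$, $\zeta\to-\zeta$, which
interchanges ${\cal A}$ and ${\cal B}$. Consequently
\begin{align}
{\cal B}>0\quad&\text{if}\quad(a-b)^2+(1-z)^2>\tfrac14,\label{sB}\\
{\cal A}>0\quad&\text{if}\quad(a-b)^2+z^2>\tfrac14 .\label{sA}
\end{align}

To find the sign of ${\cal Z}$, subtract the square of (\ref{e2}) from the
square of (\ref{e1}):
\[
(m^2+\zeta^2)(p_m^2-q_m^2)=2m\zeta(p_m^2+q_m^2)
+(a^2-b^2)(f_{m-1/2}^2-f_{m+1/2}^2).
\]
Multiply by $\rho_m=(m^2+\zeta^2)^{-1}$ and sum over $m\ge0$. This gives
\begin{equation}
{\cal Z}=\zeta\sum_{m\ge1}m\rho_m(p_m^2+q_m^2)
-\frac{a^2-b^2}{2}\sum_{n>0}(\rho_{n-1/2}-\rho_{n+1/2})f_n^2 .
\label{Z}
\end{equation}
The second sum is positive. So is the first: otherwise (\ref{e3}) would give
$f_{3/2}=0$, and (\ref{e1}) would then give $f_{1/2}=0$. Thus ${\cal Z}<0$ for
$z<\tfrac12$ and $a\ge b$.

Finally, (\ref{rel}) reads
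$(1-z)a{\cal A}+zb{\cal B}+(a^2-b^2){\cal Z}=0$. For $z<0$ and $a\ge b$ this
gives ${\cal A}>0$, since ${\cal B}>0$ and ${\cal Z}<0$ there. For
$\tfrac12<z<1$ and $a-b>\tfrac12$ it gives ${\cal Z}<0$, by (\ref{sB}) and
(\ref{sA}). Collecting these cases,
\begin{equation}
{\cal A}>0,\ \ {\cal B}>0,\ \ {\cal Z}<0\quad\text{if}\quad
(a-b>\tfrac12,\ z<1)\ \ \text{or}\ \ (a\ge b,\ z<0).
\label{all}
\end{equation}

\section{Results and discussion}

The following statements refer to the nodes of $R_0$ with $z\ne\tfrac12$. Since
$R$ is analytic in $\eta$, the strict inequalities also hold for the nodes of
the exact envelope on any compact part of their range, if $\eta$ is small
enough.

\subsection{Nodes in tilted magnetic fields}

(i) \emph{Nodes do not merge.} Let $B_\perp$ be swept at fixed $Z_\parallel$
and $z$. This corresponds to a fixed in-plane field in the Curie--Weiss regime.
Both $a$ and $b$ then vary as $1/B_\perp$. By (\ref{grad}) and (\ref{rad}),
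every node is a simple zero of the envelope. Hence no change of the parameters
can create or annihilate a pair of nodes. This holds for any ratio $b/a$,
including the magnetic breakdown region $a\approx b$.

(ii) \emph{Direction of motion.} Suppose that (\ref{sB}) and (\ref{sA}) hold.
Then each node is a smooth surface $a=a_\nu(b,z)$, and
\begin{equation}
\frac{\partial a_\nu}{\partial b}=-\frac{\cal B}{\cal A}<0 .
\label{mono}
\end{equation}
Since $a\propto1/B_\perp$, the in-plane splitting moves every node to higher
$B_\perp$, that is, to lower LL numbers. This is true for any $z$ when
$|a-b|>\tfrac12$. It is true for all $a$ and $b$ when $z<-\tfrac12$ or
$z>\tfrac32$.

(iii) \emph{End points.} Let $z<\tfrac12$ not be a half-integer, and put
$(a,b)=r(\cos\gamma,\sin\gamma)$. The matrix $K$ is homogeneous of degree two
in $(a,b)$. So the $j$-th node lies at $r^{-2}=K_j(\gamma)$, where
$K_j(\gamma)$ is the $j$-th largest positive eigenvalue of $K$ at $r=1$. This
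eigenvalue is continuous and positive on $0\le\gamma\le\pi/2$.

At both ends of this interval $K$ is diagonal. Its positive entries have
$n>1-z$ at $\gamma=0$ and $n>|z|$ at $\gamma=\pi/2$, and these two lists of $n$
differ by a shift of one. The node which starts from (\ref{perp}) therefore
traces one continuous curve, which ends at
\begin{equation}
a=0,\qquad b^2+z^2=(\nu-1)^2 .
\label{end}
\end{equation}
There are no other nodes. For $z<-\tfrac12$ the whole curve is monotonic.
Condition (\ref{end}) is the ordinary spin zero of a gas without SO coupling.
So the nodes leave one at a time through $a=0$, and the node $\nu$ leaves at the
spin zero $\nu-1$.

(iv) \emph{Reversed motion.} At $a=b$, Eqs.\,(\ref{rel}) and (\ref{rad}) give
the same slope for all the nodes:
\begin{equation}
\frac{\partial a_\nu}{\partial b}=\frac{1-z}{z}\qquad(z\ne0).
\label{slope}
\end{equation}
For $0<z<1$ the slope is positive, and the nodes move towards higher LL
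numbers. Some condition such as (\ref{sB}) and (\ref{sA}) is therefore
necessary in (ii). We do not claim that the constant $\tfrac14$ in them is the
best possible.

The value $z=\tfrac12$ must be excluded in (i). At $z=\tfrac12$ and $a=b$, the
transformation $\chi=e^{-i\phi\sigma_z/4}\tilde\chi$ reduces the field to
$(2a\cos(\phi/2),0,0)$, whose integral over the orbit is zero. Then
$U(2\pi)=-i\sigma_z$, and $R_0$ vanishes at all magnetic fields.

\subsection{Exchange interaction effects}

Let $M(B,T)$ be the magnetization, a Brillouin function of $B/(T+T_N)$ as in
Ref.\,\cite{Rad}. In the mean-field approximation
\begin{equation}
z=z_0-\xi_\perp M/B,\qquad b=(b_0+\xi_\parallel M/B)\tan\Theta ,
\label{exch}
\end{equation}
where $z_0$ and $b_0$ are the band contributions. We assume $\xi_\perp>0$ and
$b_0,\xi_\parallel\ge0$, so that exchange increases the splitting. We keep the
Fermi energy and the band parameters fixed. Suppose also that the SO splitting
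dominates, in the sense of (\ref{all}).

The ratio $M/B$ decreases strictly with both $B$ and $T$. At fixed $\Theta$,
the form ${\cal A}\,da+{\cal B}\,db+{\cal Z}\,dz$ is then negative both for an
increase of $B_\perp$ and for an increase of $T$. It follows that the node
fields $B_\nu$ satisfy
\begin{equation}
\frac{dB_\nu}{dT}<0
\label{temp}
\end{equation}
for every node and every tilt in the range (\ref{all}), whether or not the
magnetization is saturated. This extends the temperature shift found in
Ref.\,\cite{Rad} at $\Theta=0$ to tilted fields. It also shows that, for given
coefficients in (\ref{exch}), the position of a given node in this range
determines $M/B$ uniquely.

The responses to the two components of the exchange field are not independent.
By (\ref{rel}),
\begin{equation}
(1-z)\,a_\nu=zb\,\frac{\partial a_\nu}{\partial b}
+(a_\nu^2-b^2)\,\frac{\partial a_\nu}{\partial z}.
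\label{test}
\end{equation}
This relation has no adjustable constant, and (\ref{exact}) is its exact form.
It can be used to test a joint fit of temperature and tilt data.

In Ref.\,\cite{Rad} the shift with tilt was likened to that caused by an
increase of magnetization. At fixed $B_\perp$, however, tilting increases $B$
and so lowers $M/B$. By (\ref{all}), the resulting change of $z$ acts like
heating and moves the nodes to higher LL numbers, contrary to experiment.
Within the model, the observed shift must therefore come from the in-plane
splitting, whose effect (\ref{mono}) has the observed sign.

\subsection{Kane electrons and limits of the treatment}

For Kane electrons, axial symmetry and time reversal allow one more
spin-dependent term linear in the in-plane magnetization. It changes
$h_x+ih_y$ to $b+ae^{i\phi}+b'e^{2i\phi}$ with real $b'$. The decoupling
(\ref{dec}) is then lost, but the initial direction of motion can still be
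found by ordinary perturbation theory.

Put $\chi=e^{-i\phi\sigma_z/2}\tilde\chi$. The Floquet operator is then
\[
-i\partial_\phi+\tfrac12[a\sigma_x+(z-1)\sigma_z]
+\tfrac12[e^{i\phi}(b\sigma_++b'\sigma_-)+{\rm h.c.}].
\]
At a node (\ref{perp}) its unperturbed eigenvalues $\pm\nu/2+l$, with integer
$l$, are non-degenerate. Let $C_\pm=1\pm(1-z)/\nu$. The upper state with $l=0$
is coupled to the lower states with $l=1$ and $l=-1$ by the matrix elements
$(b'C_--bC_+)/4$ and $(bC_--b'C_+)/4$. The contributions of the upper states
with $l=\pm1$ cancel. Odd orders vanish by the symmetry $\phi\to\phi+\pi$.
Requiring the perturbed eigenvalue to equal $\nu/2$ gives, up to terms of
fourth order in $b$ and $b'$,
\begin{equation}
a_\nu^2=\nu^2-(1-z)^2-\frac\nu4
\left[\frac{(bC_+-b'C_-)^2}{\nu-1}+\frac{(bC_--b'C_+)^2}{\nu+1}\right].
\label{small}
\end{equation}
For $\nu\ge\tfrac32$ the bracket is non-negative for any $b'$. So the
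second-order shift is never opposite to that in (ii). At $b'=0$ the last term
equals $-\tfrac12b^2[1+(2-z)^2/(\nu^2-1)]$, and substitution confirms that it
satisfies (\ref{test}).

The results at arbitrary tilt are proved for the Hamiltonian (\ref{H}), and the
term $b'$ is treated only to second order. The full six-band problem in a
tilted field is not solved here. It also contains the orbital coupling of
subbands by the in-plane field. Since $F$ does not depend on $Z_\perp$ or
$Z_\parallel$, the deviation of the oscillation frequency from the cosine law
reported in Ref.\,\cite{Rad} is not explained by (\ref{H}) at fixed Fermi
energy. For these reasons our comparison with that experiment concerns the
directions of the node shifts, and not their magnitudes.

\end{document}
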